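\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\et}[1]{#1^{\eps\tau}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Let}{\mathbf{L}\eps\tau}
\newcommand{\QL}{\mathbf{QL}}
\newcommand{\QLw}{\mathbf{QL}^{\mathrm w}}
\newcommand{\QLs}{\mathbf{QL}^{*}}
\newcommand{\QInt}{\mathbf{QInt}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\sk}{\mathrm{sk}}

\title{The Second Epsilon Theorem for Intermediate Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
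The second $\eps$-theorem says that Hilbert's $\eps$-calculus proves no
first-order formulas beyond those of classical predicate logic. Over a weaker
propositional logic, $\eps$-terms and their duals, the $\tau$-terms, do prove
new formulas, most visibly the classical quantifier shifts.

For the finite-valued G\"odel logics it is known that nothing else is added.
For the other intermediate logics, including intuitionistic logic, the
first-order theorems of the $\eps\tau$-calculus have not been determined.

In this paper we axiomatize these theorems for every intermediate logic. Two
further schemata have to be added to the shifts. They are redundant exactly for
the finite-valued G\"odel logics, and the resulting logic is the least one over
the given base that admits Skolemization. The proof replaces $\eps$-terms by
eigenvariables, which are merged when they coincide, a step with a parallel in expansion trees with
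cut.
\end{abstract}

\section{Introduction}

The $\eps$-theorems of Hilbert and Bernays~\cite{HB} are among the basic
results of proof theory, see~\cite{MZ} for a modern account. The
$\eps$-calculus writes $\exists x\,A(x)$ as $A(\eps x\,A)$ and turns a
first-order proof into a propositional proof from critical formulas
$A(t)\to A(\eps x\,A)$. The second $\eps$-theorem says that this extension of
classical predicate logic is conservative.

Critical formulas make sense over any propositional logic, provided that one
adds terms $\tau x\,A$ for the universal quantifier. Over intuitionistic logic,
however, conservativity is lost at once, because the calculus proves
$\exists x\,(\exists y\,A(y)\to A(x))$. One may restrict the use of
$\eps$-terms in order to regain it~\cite{Mints}. Or one may keep the calculus
and ask which first-order formulas it proves. Bell~\cite{Bell} and
DeVidi~\cite{DeVidi} found several non-constructive principles that follow from
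$\eps$- and $\tau$-terms.

Baaz and Zach~\cite{BZ} studied the $\eps\tau$-calculus over an arbitrary
intermediate logic. They showed that it proves all classical quantifier shifts,
and that the extended first $\eps$-theorem holds exactly for the finite-valued
G\"odel logics. For these logics they also proved the second $\eps$-theorem.
The second theorem for the remaining logics was left open. Its natural form
would be conservativity over predicate logic with the quantifier shifts. The
shifts correspond to relaxed eigenvariable conditions~\cite{AB} and to models in
which all quantifiers have witnesses~\cite{HC}. They have also been proposed as
the criterion for a logic to admit Skolemization~\cite{BGIJ}; see~\cite{BG} for
a recent overview of their proof theory.

In this paper we solve the problem for all intermediate logics. We show that the
first-order theorems of the $\eps\tau$-calculus are axiomatized by the shifts
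together with two schemata which say that truth values attain their extrema on
decidable sets (Theorem~\ref{thm:second}). The shifts alone suffice only for the
finite-valued G\"odel logics, and a single monadic sentence shows this in all
other cases (Theorem~\ref{thm:shifts}). It follows that the shifts are necessary
but not sufficient for Skolemization, when logics are closed under substitution
as usual. We determine the least logic that does admit it
(Theorem~\ref{thm:skolem}).

Our method has a parallel in the expansion trees with cut of Hetzl and
Weller~\cite{HW}. They represent closed $\eps$-terms by eigenvariables, require
the dependencies between these to be acyclic, and merge eigenvariables when a
substitution makes them stand for the same witness. They also note that the
$\eps$-language contains formulas which do not come from first-order formulas.
Such formulas are the source of the additional theorems found here. We deal with
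them by giving an eigenvariable to each term that depends on a bound variable,
and by distinguishing the ways in which these terms can merge. We do this inside
a model and do not use the cut-reduction steps of~\cite{HW}. The model is a
variant of Winkler's generic Skolem expansions~\cite{Winkler}.

\section{The $\eps\tau$-Calculus}

Throughout, logic is without identity. The language is countable and has
infinitely many predicate and function symbols of each arity $n\geq 0$. The
connectives are $\bot,\land,\lor,\to$. Expressions that differ only in the names
of bound variables are identified.

An \emph{intermediate logic} $\LL$ is a set of propositional formulas between
intuitionistic logic $\Int$ and classical logic which is closed under modus
ponens and substitution. We write $\LC$ for $\Int+(p\to q)\lor(q\to p)$. For
$m\geq 2$, the \emph{finite-valued G\"odel logic} $\LC_m$ is the logic of the
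$m$-element chain. The only intermediate logics that contain $\LC$ are $\LC$ and
the $\LC_m$~\cite{DM}.

\begin{definition}
The $\eps\tau$-language has no quantifiers. Instead, if $A$ is a formula, then
$\eps x\,A$ and $\tau x\,A$ are terms in which $x$ is bound. The
\emph{critical formulas} are
\[
A(t)\to A(\eps x\,A(x)) \qquad\text{and}\qquad A(\tau x\,A(x))\to A(t).
\]
The calculus $\Let$ derives formulas by modus ponens from critical formulas and
substitution instances of theorems of $\LL$. The translation $\et{A}$ of a
first-order formula fixes atoms, commutes with the connectives, and satisfies
\[
\et{(\exists x\,A)}=\et{A}(\eps x\,\et{A}),\qquad
\et{(\forall x\,A)}=\et{A}(\tau x\,\et{A}).
\]
\end{definition}

\begin{definition}
$\QL$ is intuitionistic predicate logic with all instances of theorems of $\LL$
as additional axioms. $\QLw$ extends $\QL$ by the schemata
\[
(\mathrm W_\eps)\quad \exists x\,(\exists y\,A(y)\to A(x)),\qquad\qquad
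(\mathrm W_\tau)\quad \exists x\,(A(x)\to\forall y\,A(y)).
\]
\end{definition}

These schemata are intuitionistically equivalent to the shifts
\begin{equation}\label{eq:shifts}
(B\to\exists x\,A)\to\exists x\,(B\to A),\qquad
(\forall x\,A\to B)\to\exists x\,(A\to B),
\end{equation}
where $x$ is not free in $B$. The remaining shift
$\forall x\,(A\lor B)\to\forall x\,A\lor B$ follows from $(\mathrm W_\tau)$. So
$\QLw$ is $\QL$ with all classical quantifier shifts.

\begin{definition}\label{def:star}
Let $\vec x,\vec y$ be tuples of variables of the same length. Let $A(\vec x)$,
$B(\vec x)$ and $C$ be formulas, possibly with further free variables, such that
$\vec x,\vec y$ are not free in $C$. Put
\[
\Dec\ =\ \exists\vec x\,A(\vec x)\ \land\
\forall\vec x\,\bigl(A(\vec x)\lor(A(\vec x)\to C)\bigr).
\]
The logic $\QLs$ extends $\QLw$ by the schemata
\begin{align*}
(\mathrm{Max})\quad & \Dec\to\exists\vec x\,\Bigl(A(\vec x)\land\forall\vec y\,
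 \bigl(A(\vec y)\to C\lor(B(\vec y)\to B(\vec x))\bigr)\Bigr),\\
(\mathrm{Min})\quad & \Dec\to\exists\vec x\,\Bigl(A(\vec x)\land\forall\vec y\,
 \bigl(A(\vec y)\to C\lor(B(\vec x)\to B(\vec y))\bigr)\Bigr).
\end{align*}
\end{definition}

If $C$ is not true, then $\Dec$ says that $A$ defines a non-empty set whose
complement is defined by $A\to C$. The conclusions say that $B$ takes a greatest
and a least value on this set.

Let $V$ be a Heyting algebra with top element $\top$. A \emph{structure} over
$V$ has a non-empty domain, interprets function symbols by operations, and
interprets predicate symbols by maps into $V$. We write $\val{A}$ for the value
of $A$ and call $A$ \emph{true} if $\val{A}=\top$. The structure is
\emph{witnessed} if the evaluation extends to all formulas with parameters by
\[
\val{\exists x\,A}=\max_a\val{A(a)},\qquad \val{\forall x\,A}=\min_a\val{A(a)},
\]
these maxima and minima always existing. If $V$ validates $\LL$, then every
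theorem of $\QLw$ is true in every witnessed structure over $V$, by induction on
derivations.

\begin{example}\label{ex:F0}
Let $P$ be a unary and $C$ a nullary predicate symbol. Let $F_0$ be the instance
of (Max) with $A(x)=P(x)\to C$ and $B(x)=P(x)$. Consider a witnessed structure
in which
\begin{enumerate}
\item $c=\val{C}$ is the greatest element of $V\setminus\{\top\}$, and
\item the values of $P$ other than $\top$ form a non-empty set without a
greatest element.
\end{enumerate}
Then $\val{A(a)}=c$ if $P(a)$ is true, and $\val{A(a)}=\top$ otherwise. So
$\Dec$ is true. If $A(a)$ is true, there is a $b$ such that $A(b)$ is true and
$P(b)\to P(a)$ is not. Hence no $a$ satisfies the conclusion of $F_0$, and $F_0$
is not true. Section~\ref{sec:shifts} shows that such structures exist.
\end{example}

\section{Basic Operations on Structures}

To refute a formula in $\Let$ we have to add choice functions to a structure.
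Each new function creates new formulas, whose values must again have maxima and
minima. In this section we show how to add functions without creating new sets
of values.

\subsection{Extremal Structures}

\begin{definition}
A \emph{system} $\calD$ on a non-empty set $K$ consists of a Boolean algebra
$\calD_n$ of subsets of $K^n$ for each $n$. It is closed under projections, and
under substituting variables or elements of $K$ for the arguments of a relation.
It need not contain equality.
\end{definition}

So a relation defined from members of $\calD$ by a classical first-order formula
with parameters and without equality is again in $\calD$. We call
$R\subseteq K^{n+1}$ \emph{total} if for every $\vec a\in K^n$ there is a $b$
with $R(\vec a,b)$.

Let $\Sigma$ be a finite set of function symbols. A $\Sigma$-structure
interprets all predicate symbols and the function symbols in $\Sigma$.

\begin{definition}
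A $\Sigma$-structure is \emph{extremal} with respect to a system $\calD$ on its
domain if the following hold for every $g\in\Sigma$ and every quantifier-free
$\Sigma$-formula $B(x_1,\dots,x_n)$.
\begin{enumerate}
\item[(E1)] The graph of $g$ is in $\calD$.
\item[(E2)] The set of all $\vec a$ for which $B(\vec a)$ is true is in $\calD$.
\item[(E3)] For every non-empty $X\in\calD_n$, the set
$\{\val{B(\vec a)}\mid\vec a\in X\}$ has a greatest and a least element.
\end{enumerate}
\end{definition}

\subsection{Eigenvariables and Merges}

Fix a system $\calD$ on $K$ and a total relation $R_g\in\calD_{n+1}$ for each
$n$-ary $g\in\Sigma$. We replace each element of $K$ by many copies, so that $g$
can make independent choices on different copies.

\begin{definition}
A \emph{labelled partial algebra} is a set $U$ with a labelling $\pi\colon U\to K$
and partial operations for the symbols in $\Sigma$, such that
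$R_g(\pi\vec a,\pi g(\vec a))$ holds whenever $g(\vec a)$ is defined.

A labelled algebra $N$ with total operations and surjective labelling is
\emph{generic} if it has the following property. Let $U$ be a finite labelled
partial algebra and $U_0=U\cap N$. Suppose that the two labellings agree on
$U_0$, and that no operation of $U$ is defined on a tuple from $U_0$. Then there
is an injection $U\to N$ which fixes $U_0$ and preserves the labels and all
defined values of the operations.
\end{definition}

\begin{lemma}\label{lem:generic}
A generic algebra exists.
\end{lemma}
\begin{proof}
By a chain construction, which is given in the Appendix.
\end{proof}

Let $N$ be generic. A \emph{mixed formula} is a classical first-order formula
with variables of two sorts, ranging over $N$ and over $K$. Only $N$-variables
may be quantified. The atoms are the equations between $\Sigma$-terms of sort
$N$, and the expressions $D(w_1,\dots,w_n)$ where $D\in\calD_n$ and each $w_i$ is
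a $K$-variable or has the form $\pi t$.

\begin{example}
Consider $\exists y\,D(\pi g(x,y),\pi g(x',y))$. If $x\neq x'$, the two terms
can be labelled independently, and the formula holds iff there are $b,c,c'\in K$
with
\[
R_g(\pi x,b,c)\land R_g(\pi x',b,c')\land D(c,c').
\]
If $x=x'$, the two terms merge, and one variable has to serve for both $c$ and
$c'$. In either case the result is a condition in $\calD$ on $\pi x$ and
$\pi x'$.
\end{example}

\begin{lemma}\label{lem:elim}
Every mixed formula is equivalent in $N$ to a quantifier-free mixed formula. If
elements of $N$ are substituted for all its free $N$-variables, then the
relation it defines on $K$ is in $\calD$.
\end{lemma}
\begin{proof}
The second claim follows from the first: after the substitution every equation
has a fixed truth value and every $\pi t$ is a fixed element of $K$.

For the first claim it suffices to remove one existential quantifier in front of
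a quantifier-free formula. Let $\vec x$ be the free $N$-variables and $\vec w$
the $K$-variables. Give each compound term an existentially quantified variable
of its own, its \emph{eigenvariable}. Then distinguish cases according to which
$N$-variables are equal. This yields a finite disjunction of formulas
\begin{equation}\label{eq:flat}
\exists\vec y\,\bigl(I(\vec x,\vec y)\land E(\vec x,\vec y)\land
D(\pi\vec x,\pi\vec y,\vec w)\bigr).
\end{equation}
Here $I$ describes a partition of the variables $\vec x,\vec y$ by equations and
negated equations, $E$ is a conjunction of equations $g(\vec z)=z'$ in these
variables, and $D\in\calD$. We treat~\eqref{eq:flat} by induction on the length
of $\vec y$.

\emph{Merging.} If $I$ identifies a variable of $\vec y$ with another variable,
substitute the latter for it and use the induction hypothesis. If $I$ identifies
two variables of $\vec x$, keep this equation outside the quantifiers and
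substitute one variable for the other inside. So we may assume that $I$ declares
all variables distinct.

\emph{Old terms.} Suppose that $E$ contains an equation $g(\vec z)=y$, where $y$
is in $\vec y$ and all of $\vec z$ are in $\vec x$. Apply the induction
hypothesis with $y$ left free, and substitute $g(\vec z)$ for $y$ in the result.

\emph{New terms.} Otherwise $E=E_0\land E_1$, where $E_0$ contains only variables
of $\vec x$ and every equation in $E_1$ has an argument in $\vec y$. If two
equations of $E_1$ have the same left side and different right sides,
then~\eqref{eq:flat} is false. If not, $E_1$ defines partial operations on the
set of variables.

Let $D'(\pi\vec x,\vec w)$ say that labels in $K$ can be chosen for $\vec y$ so
that $D$ holds and, for every equation $g(\vec z)=z'$ in $E_1$, the labels of
$\vec z,z'$ satisfy $R_g$. Then $D'\in\calD$. We claim that~\eqref{eq:flat} is
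equivalent to
\[
\text{the $\vec x$ are pairwise distinct}\ \land\ E_0\ \land\ D'(\pi\vec x,\vec w).
\]
From left to right this holds because $N$ is a labelled algebra. Conversely, the
values of $\vec x$, together with new elements for $\vec y$ that carry the chosen
labels, form a finite labelled partial algebra whose operations are given by
$E_1$. Genericity embeds it into $N$ over the values of $\vec x$. The images of
the new elements witness~\eqref{eq:flat}.
\end{proof}

\subsection{Adding Function Symbols}

\begin{lemma}\label{lem:extend}
Let $K$ be a $\Sigma$-structure which is extremal with respect to $\calD$. Let
$\Sigma'\supseteq\Sigma$ be finite, and let a total $R_g\in\calD_{n+1}$ be given
for each $n$-ary $g\in\Sigma'\setminus\Sigma$. Then there are a
$\Sigma'$-structure $N$ over the same Heyting algebra and a surjection
$\pi\colon N\to K$ such that:
\begin{enumerate}
\item $\pi$ commutes with the operations in $\Sigma$ and preserves the values of
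all predicate symbols,
\item $R_g(\pi\vec a,\pi g(\vec a))$ holds for all $g\in\Sigma'\setminus\Sigma$
and all $\vec a$ in $N$,
\item $N$ is extremal with respect to a system that contains equality.
\end{enumerate}
\end{lemma}
\begin{proof}
For $g\in\Sigma$ let $R_g$ be the graph of $g$, which is in $\calD$ by (E1). Let
$N$ be generic for $\Sigma'$, and put $\val{P(\vec a)}_N=\val{P(\pi\vec a)}_K$.
This gives 1 and 2.

Let $\calD'$ consist of the relations on $N$ that are definable by mixed formulas
with parameters from $N$. This is a system which contains equality and satisfies
(E1). A quantifier-free $\Sigma'$-formula $B(\vec x)$ can be written as
$B_0(\vec t(\vec x))$, where $B_0$ has no function symbols. Then
\[
\val{B(\vec a)}_N=\val{B_0(\pi\vec t(\vec a))}_K .
\]
So (E2) for $N$ follows from (E2) for $K$.

For (E3) let $X\in\calD'$ be non-empty. The relation
$\val{B_0(\vec b)}_K=\val{B_0(\vec b')}_K$ is in $\calD$, by (E2) applied to a
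biconditional. Hence
\[
Y=\bigl\{\vec b\ \bigm|\ \exists\vec a\in X\ \
\val{B_0(\vec b)}_K=\val{B_0(\pi\vec t(\vec a))}_K\bigr\}
\]
is defined by a mixed formula with parameters whose free variables are of sort
$K$. By Lemma~\ref{lem:elim}, $Y\in\calD$. The values of $B$ on $X$ are exactly
the values of $B_0$ on $Y$. By (E3) for $K$, they have a greatest and a least
element.
\end{proof}

\section{The $\eps\tau$-Calculus and Predicate Logic}

In this section we prove that $\Let$ and $\QLs$ have the same first-order
theorems. One direction is a translation of proofs. The other one turns a
countermodel for $\QLs$ into a countermodel for $\Let$.

\subsection{From Predicate Logic to the $\eps\tau$-Calculus}

Substituting a term for a free variable maps critical formulas to critical
formulas. So does replacing a function symbol by a term, that is, replacing every
$f(\vec t)$ by $e(\vec t)$ for a fixed $\eps\tau$-term $e(\vec u)$. In both cases
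bound variables are renamed to avoid capture. Hence derivability in $\Let$ is
preserved by both operations. The following lemma is known, see~\cite{BZ}.

\begin{lemma}\label{lem:embed}
The formulas $F$ with $\Let\vdash\et{F}$ include the axioms of $\QLw$ and are
closed under its rules.
\end{lemma}
\begin{proof}
The translation commutes with substitution, so the quantifier axioms become
critical formulas. The two quantifier rules are simulated by substituting the
corresponding $\eps$- or $\tau$-term for the eigenvariable. The translation of
$(\mathrm W_\eps)$ is $G(\eps x\,G)$ for
$G(x)=\et{A}(e)\to\et{A}(x)$ and $e=\eps y\,\et{A}$. It follows from $G(e)$ by a
critical formula. The case of $(\mathrm W_\tau)$ is dual.
\end{proof}

For (Max) and (Min) we use a definition by cases in the manner of~\cite{Bell}.
With the notation of Definition~\ref{def:star}, put
\[
R(\vec u,\vec y)\ =\ A(\vec y)\land
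\bigl((A(\vec u)\to C)\lor(B(\vec u)\leftrightarrow B(\vec y))\bigr).
\]
A choice function for $R$ maps the whole domain into the set defined by $A$, and
it preserves the value of $B$ on that set.

\begin{lemma}\label{lem:select}
Let $M$ be the instance of \textup{(Max)} or \textup{(Min)} given by $A,B,C$, and
let $\vec f$ be new function symbols. Then
\begin{enumerate}
\item $\QInt\vdash\Dec\to\exists\vec y\,R(\vec u,\vec y)$,
\item $\QInt^{\mathrm w}\vdash\forall\vec u\,R(\vec u,\vec f(\vec u))\to M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, distinguish cases by $\Dec$. If $A(\vec u)$, take $\vec y=\vec u$. If
$A(\vec u)\to C$, take any $\vec y$ with $A(\vec y)$.

For 2, consider (Max). Repeated use of $(\mathrm W_\eps)$ gives $\vec v$ with
$\forall\vec u\,(B(\vec f(\vec u))\to B(\vec f(\vec v)))$. Put
$\vec x=\vec f(\vec v)$. Then $A(\vec x)$ follows from $R(\vec v,\vec f(\vec v))$.
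Now assume $A(\vec y)$. By $R(\vec y,\vec f(\vec y))$, either $C$ holds or
$B(\vec y)\leftrightarrow B(\vec f(\vec y))$. In the second case
$B(\vec y)\to B(\vec x)$. For (Min) use $(\mathrm W_\tau)$ instead.
\end{proof}

\begin{theorem}\label{thm:sound}
If $\QLs\vdash F$, then $\Let\vdash\et{F}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:embed} it suffices to derive $\et{M}$ for an instance $M$ of
(Max) or (Min). The translation of $\exists\vec y\,R(\vec u,\vec y)$ has the form
$\et{R}(\vec u,\vec e(\vec u))$ for certain terms $\vec e$. By
Lemmas~\ref{lem:embed} and~\ref{lem:select}, $\Let$ derives
\[
\et{\Dec}\to\et{R}(\vec u,\vec e(\vec u))
\qquad\text{and}\qquad
\et{R}(\vec t,\vec f(\vec t))\to\et{M}
\]
for certain terms $\vec t$. Replace $\vec f$ by $\vec e$ in the second formula.
This leaves $\et{M}$ unchanged and turns $\vec t$ into terms $\vec s$. Substitute
$\vec s$ for $\vec u$ in the first formula. Together they give
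$\et{\Dec}\to\et{M}$. As $\Dec$ is the premise of $M$, we obtain $\et{M}$.
\end{proof}

\subsection{From the $\eps\tau$-Calculus to Predicate Logic}

We first deal with closed $\eps$- and $\tau$-terms. These behave like the
eigenvariables of an expansion proof, and acyclicity of their dependencies is
what allows us to discharge them. The same argument occurs in~\cite{AB}
and~\cite{HC}. For a witnessed structure $M$, let $\calD(M)$ consist of the sets
$\{\vec a\mid G(\vec a)\text{ is true}\}$, where $G$ is a first-order formula
with parameters.

\begin{lemma}\label{lem:model}
Let $\Lambda$ be $\QLw$ or $\QLs$, and let $F$ be a sentence with
$\Lambda\nvdash F$. There is a witnessed structure $M$ over an algebra validating
$\LL$ such that $F$ is not true in $M$ and $\calD(M)$ is a system. If
$\Lambda=\QLs$ or $\LL=\LC_m$, then $M$ without its function symbols is extremal
with respect to $\calD(M)$.
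\end{lemma}
\begin{proof}
Extend the language in $\omega$ stages. At each stage add a new constant $\alpha$
for every quantified sentence of the previous stage, together with the
\emph{witness formula}
\[
\exists x\,A\to A(\alpha)\qquad\text{or}\qquad A(\alpha)\to\forall x\,A .
\]
The witness formulas do not derive $F$ in $\Lambda$. Otherwise take a minimal
finite set of them that does. It is non-empty, so it has a member whose constant
$\alpha$ is of maximal stage. This constant occurs neither in the other members,
nor in its own quantified sentence, nor in $F$. So we may treat $\alpha$ as an
eigenvariable and replace this member by its existential closure over $\alpha$.
That is an instance of $(\mathrm W_\eps)$ or $(\mathrm W_\tau)$, which
contradicts minimality.

Let $T$ be a maximal set of sentences which contains the witness formulas and
does not derive $F$. Then $T$ is deductively closed, and for every sentence $G$
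\begin{equation}\label{eq:neg}
G\notin T\quad\text{iff}\quad (G\to F)\in T .
\end{equation}
It follows that $G\lor G'\in T$ implies $G\in T$ or $G'\in T$. Let $V$ be the
Heyting algebra of sentences modulo equivalence in $T$. It validates $\LL$. Let
$M$ have the closed terms as its domain, and give each atom its equivalence class
as value. By the witness formulas, $M$ is witnessed and the value of every
sentence is its class. So the true sentences are those in $T$, and $F$ is not
true.

The family $\calD(M)$ is closed under intersections and substitutions. It is
closed under projections because $M$ is witnessed, and under complements
by~\eqref{eq:neg}. So it is a system. Condition (E2) is clear, and (E1) is vacuous
without function symbols.

It remains to check (E3). Let $\Lambda=\QLs$, and let $X\neq\emptyset$ be defined
by $A$. Take $C=F$. Then $\Dec$ is true, by~\eqref{eq:neg} and because $M$ is
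witnessed. By (Max) there is an $\vec a\in X$ such that
$F\lor(B(\vec b)\to B(\vec a))$ is in $T$ for all $\vec b\in X$. Since
$F\notin T$, the value $\val{B(\vec a)}$ is the greatest one on $X$. A least value
is obtained from (Min) in the same way.

Now let $\LL=\LC_m$. By the disjunction property of $T$, the algebra $V$ is a
chain. It validates $\LC_m$, so it has at most $m$ elements, and (E3) is trivial.
\end{proof}

Next we turn $\eps$- and $\tau$-terms into function symbols, following~\cite{HB}.
Let $e$ be $\eps x\,A$ or $\tau x\,A$. The \emph{arguments} $s_1,\dots,s_n$ of $e$
are the maximal occurrences of terms in $A$ none of whose free variables is bound
in $e$. Replacing them from left to right by $y_1,\dots,y_n$ gives the
\emph{type} $\theta$ of $e$. Introduce an $n$-ary symbol $f_\theta$ for each type,
and put
\[
e^\circ=f_\theta(s_1^\circ,\dots,s_n^\circ).
\]
The map $^\circ$ fixes variables and commutes with all other symbols. A
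substitution changes only the arguments of $e$ and not its type, so $^\circ$
commutes with substitution.

Let $\theta$ be $\eps x\,A(x,\vec y)$ or $\tau x\,A(x,\vec y)$. Then $A^\circ$ is a
quantifier-free first-order formula, and it contains $f_\eta$ only for types
$\eta$ that are shorter than $\theta$. The critical formulas of type $\theta$ are
mapped to instances of
\begin{equation}\label{eq:choice}
A^\circ(x,\vec y)\to A^\circ(f_\theta(\vec y),\vec y)
\qquad\text{or}\qquad
A^\circ(f_\theta(\vec y),\vec y)\to A^\circ(x,\vec y),
\end{equation}
respectively.

\begin{lemma}\label{lem:refute}
Let $M$ be a witnessed structure over an algebra validating $\LL$. Suppose that
$\calD(M)$ is a system and that $M$ without its function symbols is extremal with
respect to it. If $F$ is a sentence and $\Let\vdash\et{F}$, then $F$ is true in
$M$.
\end{lemma}
\begin{proof}
Fix a derivation of $\et{F}$. Let $\Theta$ be a finite set of types which
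contains those needed for the $^\circ$-translations of
\begin{itemize}
\item the lines of the derivation, and
\item $\et{G}$, $\eps x\,\et{G}$ and $\tau x\,\et{G}$, for all subformulas $G$ of
$F$ and all variables $x$ of $F$.
\end{itemize}
We also require $\Theta$ to contain the types occurring in~\eqref{eq:choice} for
each of its members. List $\Theta$ as $\theta_1,\dots,\theta_k$ by non-decreasing
length. Let $\Sigma_0$ be the set of ordinary function symbols that occur in $F$,
in the derivation or in $\Theta$.

\emph{Step 1: the ordinary function symbols.} Their graphs need not be in
$\calD(M)$, so we approximate them. Let $a\sim_0 b$ hold if replacing $a$ by $b$
in one argument place of a predicate symbol of $F$ never changes its value,
whatever the other arguments are. Let $a\sim_{i+1}b$ hold if $a\sim_i b$ and
\[
g(\vec c,a,\vec c\,')\sim_i g(\vec c,b,\vec c\,')
\quad\text{for all $g\in\Sigma_0$, all argument places, and all $\vec c,\vec c\,'$.}
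\]
These are equivalence relations, and they belong to $\calD(M)$.

Let $d$ bound the depth of the terms in $F$, where variables have depth $0$.
Apply Lemma~\ref{lem:extend} to $M$ without its function symbols, with
$R_g(\vec a,b)$ defined as $b\sim_d g^M(\vec a)$ for $g\in\Sigma_0$. We obtain an
extremal $\Sigma_0$-structure $N_0$ and a surjection $\pi\colon N_0\to M$. Every
$\Sigma_0$-term $t$ of depth at most $i\leq d$ satisfies
\[
\pi\,t^{N_0}(\vec a)\ \sim_{d-i}\ t^M(\pi\vec a).
\]
This follows by induction on $i$, replacing one argument at a time. Hence every
atom of $F$ has the same value at $\vec a$ in $N_0$ as at $\pi\vec a$ in $M$.

\emph{Step 2: the types.} Put
$\Sigma_j=\Sigma_0\cup\{f_{\theta_1},\dots,f_{\theta_j}\}$. Suppose that the
$\Sigma_{j-1}$-structure $N_{j-1}$ is extremal with respect to a system $\calD$
that contains equality. Let $\theta_j=\eps x\,A(x,\vec y)$; the case of $\tau$ is
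dual. Then $A^\circ$ is a quantifier-free $\Sigma_{j-1}$-formula. Define
\[
R(\vec b,a)\quad\text{iff}\quad
A^\circ(a',\vec b)\to A^\circ(a,\vec b)\text{ is true for all }a' .
\]
This relation is in $\calD$ by (E2). It is total by (E3), applied to the set
$N_{j-1}\times\{\vec b\}$. Lemma~\ref{lem:extend} gives an extremal
$\Sigma_j$-structure $N_j$ in which $f_{\theta_j}$ follows $R$.

The projection $N_j\to N_{j-1}$ preserves the values of all quantifier-free
$\Sigma_{j-1}$-formulas. Therefore~\eqref{eq:choice} is true in $N_j$ under all
assignments for $\theta_j$, and it remains so for the earlier types.

\emph{Step 3: evaluation.} Let $N=N_k$, and let $\rho\colon N\to M$ be the
composite of the projections. In $N$, the $^\circ$-translation of every line of
the derivation is true under all assignments. For critical formulas this
is~\eqref{eq:choice}. For the other axioms it holds because the algebra validates
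$\LL$, and modus ponens preserves truth. So $(\et{F})^\circ$ is true in $N$.

It remains to see that
\[
\val{(\et{G})^\circ(\vec a)}_N=\val{G(\rho\vec a)}_M
\]
for all subformulas $G$ of $F$. For atoms this follows from Step~1, and the
connectives are immediate. Let $G=\exists x\,G'$. By~\eqref{eq:choice}, the left
side is the greatest of the values $\val{(\et{G'})^\circ(a,\vec a)}_N$ for
$a\in N$. By the induction hypothesis and the surjectivity of $\rho$, this is the
right side. The universal quantifier is dual. For $G=F$ we obtain the claim.
\end{proof}

\begin{theorem}[second $\eps\tau$-theorem]\label{thm:second}
Let $\LL$ be an intermediate logic and $F$ a first-order sentence. Then
$\Let\vdash\et{F}$ if and only if $\QLs\vdash F$.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:sound}. If $\QLs\nvdash F$, then
Lemmas~\ref{lem:model} and~\ref{lem:refute} show that $\Let\nvdash\et{F}$.
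\end{proof}

\section{Quantifier Shifts}\label{sec:shifts}

We now determine when (Max) and (Min) follow from the shifts, and apply the
answer to Skolemization.

\subsection{Countermodels}

We need witnessed structures with the two properties of Example~\ref{ex:F0}. In
the structures below, all predicate symbols other than $P$ and $C$ have the
bottom value and all function symbols denote constant functions. So it suffices
to check witnessing for formulas in $P$ and $C$ with parameters.

The values of $P$ can lack a greatest element below $\top$ in two ways: they can
form an infinite ascending chain, or they can have two incomparable maximal
elements. We start with the first, using the familiar truncation argument for
G\"odel logics~\cite{BPZ}.

\begin{lemma}\label{lem:chain}
$\mathbf{QLC}^{\mathrm w}\nvdash F_0$.
\end{lemma}
\begin{proof}
Let $V$ be the chain $0<1<2<\dots<c<\top$, and let the domain be
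$\mathbb N\cup\{\infty\}$. Put $\val{P(n)}=n$, $\val{P(\infty)}=\top$ and
$\val{C}=c$. Evaluate the quantifiers as suprema and infima. Both conditions of
Example~\ref{ex:F0} hold, so we only have to show that the structure is
witnessed. Infima are attained because $V$ is well-ordered.

For $k\in\mathbb N$, let $h_k\colon V\to V$ fix the values $\leq k$ and send all
others to $\top$. This map preserves the Heyting operations, suprema and infima.
After $h_k$ has been applied to the atoms, any $n>k$ is indistinguishable from
$\infty$. So every formula $G(x)$ with parameters satisfies
\[
h_k\val{G(n)}=h_k\val{G(\infty)}\qquad\text{for all }n>k .
\]
Suppose that the values of $G$ have no greatest element. Then they form an
infinite subset of $\mathbb N$. So for each $k$ there is an $n>k$ with
$\val{G(n)}>k$, and hence $\val{G(\infty)}>k$. Thus
$\val{G(\infty)}\notin\mathbb N$, a contradiction.
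\end{proof}

The \emph{fork} is the Kripke frame with a root and two incomparable successors
$w_1,w_2$. The \emph{diamond} is the fork with one more world above both $w_1$ and
$w_2$. The next fact is standard.

\begin{lemma}\label{lem:frames}
An intermediate logic that does not contain $\LC$ is valid in the fork or in the
diamond.
\end{lemma}
\begin{proof}
A short argument is recalled in the Appendix.
\end{proof}

\begin{lemma}\label{lem:fork}
If $\LL$ does not contain $\LC$, then $\QLw\nvdash F_0$.
\end{lemma}
\begin{proof}
Let $V$ be the algebra of upward closed sets of a frame given by
Lemma~\ref{lem:frames}. Take the domain $\{0,1\}^2$. Let $P(a_1,a_2)$ hold at
$w_i$ iff $a_i=1$, and at the root iff $a_1=a_2=1$. In the diamond, let $P$ always
hold at the top world. Let $C$ hold everywhere except at the root. Evaluate the
quantifiers as unions and intersections.

The values of $P$ other than $\top$ are the incomparable sets generated by $w_1$
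and by $w_2$, and their intersection. So both conditions of Example~\ref{ex:F0}
hold. We show that the structure is witnessed.

Let $G(x)$ be a formula with parameters. By induction on formulas, whether
$G(a_1,a_2)$ holds at $w_i$ depends only on $a_i$. Whether it holds at the top
world of the diamond does not depend on $(a_1,a_2)$ at all. Choosing the two
coordinates separately, we find elements $a^+$ and $a^-$ such that, at each world
other than the root, $G(a^+)$ holds if some instance of $G$ holds, and $G(a^-)$
fails if some instance fails.

If some instance of $G$ holds at the root, its value $\top$ is the greatest one.
Otherwise $G(a^+)$ has the greatest value. If some instance fails at a world other
than the root, then $G(a^-)$ also fails at the root and has the least value.
Otherwise all values are $\val{C}$ or $\top$, and there is a least one as well.
\end{proof}

\subsection{When the Shifts Suffice}

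\begin{theorem}\label{thm:shifts}
For an intermediate logic $\LL$ the following are equivalent:
\begin{enumerate}
\item $\LL$ is a finite-valued G\"odel logic,
\item $\Let\vdash\et{F}$ implies $\QLw\vdash F$ for all sentences $F$,
\item $\QLw=\QLs$,
\item $\QLw\vdash F_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication from 1 to 2 is known from~\cite{BZ}. It also follows from
Lemmas~\ref{lem:model} and~\ref{lem:refute}. Theorem~\ref{thm:sound} gives the
implication from 2 to 3, and 3 implies 4 by definition. If 1 fails, then either
$\LL=\LC$ or $\LL$ does not contain $\LC$. In these cases 4 fails by
Lemma~\ref{lem:chain} and Lemma~\ref{lem:fork}, respectively.
\end{proof}

\begin{remark}
The derivation of (Max) in Lemma~\ref{lem:select} does not use
$(\mathrm W_\tau)$. So $F_0$ is already provable in intuitionistic predicate logic
extended by $\eps$-terms alone. By Lemma~\ref{lem:chain}, it is not provable from
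all the shifts together with linearity.
\end{remark}

\subsection{Skolemization}

A \emph{predicate logic} is a set of formulas that contains $\QInt$ and is closed
under modus ponens, generalization, and substitution of formulas for predicate
symbols. Positive occurrences of $\forall$ and negative occurrences of $\exists$
are \emph{strong}.

Let $F$ be a sentence. A \emph{Skolemization step} picks a subformula
$Qy\,G(y,\vec x)$ whose quantifier is strong and not in the scope of another
strong quantifier. Here $\vec x$ lists the variables of the quantifiers in whose
scope it lies. The step replaces this subformula by $G(f(\vec x),\vec x)$ for a new
symbol $f$. Removing all strong quantifiers in this way gives $\sk(F)$. We always
have $\QInt\vdash F\to\sk(F)$. A predicate logic $\Lambda$ \emph{admits
Skolemization} if $\sk(F)\in\Lambda$ implies $F\in\Lambda$ for all sentences $F$.

\begin{theorem}\label{thm:skolem}
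$\QLs$ is the least predicate logic that contains $\QL$ and admits Skolemization.
In particular, $\QLw$ admits Skolemization if and only if $\LL$ is a finite-valued
G\"odel logic.
\end{theorem}
\begin{proof}
Let $F'$ result from $F$ by one Skolemization step, and suppose that
$\QLs\vdash F'$. We treat $Q=\exists$, the other case being dual. Put
\[
S=\forall\vec x\,\bigl(\exists y\,G(y,\vec x)\to G(f(\vec x),\vec x)\bigr).
\]
Then $\QInt\vdash S\to(F'\to F)$. So Theorem~\ref{thm:sound} gives
$\Let\vdash\et{S}\to\et{F}$. Replace $f(\vec x)$ by the term
$\eps y\,\et{G}(y,\vec x)$. This turns $\et{S}$ into a formula of the form
$H\to H$ and leaves $\et{F}$ unchanged. Hence $\Let\vdash\et{F}$, and
$\QLs\vdash F$ by Theorem~\ref{thm:second}. By induction on the number of steps,
$\QLs$ admits Skolemization.

Conversely, let $\Lambda\supseteq\QL$ admit Skolemization. By closure under
substitution, it suffices to obtain the schemata for atomic $A,B,C$. The
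Skolemizations of the shifts~\eqref{eq:shifts} are
\[
(B\to A(\alpha))\to\exists x\,(B\to A(x)),\qquad
(A(\alpha)\to B)\to\exists x\,(A(x)\to B)
\]
with a new constant $\alpha$. Both are intuitionistically provable, so
$\Lambda\supseteq\QLw$.

Now let $M$ be (Max) or (Min), and let
$F=\forall\vec u\,\exists\vec y\,R(\vec u,\vec y)\to M$. Skolemizing the quantifiers
$\exists\vec y$ gives the formula of Lemma~\ref{lem:select}(2), which is in $\QLw$.
Further steps preserve provability, so $\sk(F)\in\Lambda$ and hence $F\in\Lambda$.
By Lemma~\ref{lem:select}(1), $M\in\Lambda$. Thus $\Lambda\supseteq\QLs$.

The last claim follows from Theorem~\ref{thm:shifts}.
\end{proof}

The structure of Lemma~\ref{lem:chain} shows what goes wrong in $\QLw$. It is
witnessed. But every choice function $f$ for the relation $R$ belonging to $F_0$
fixes each $n\in\mathbb N$ and sends $\infty$ into $\mathbb N$. Then $P(f(u))$ has
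no greatest value, so the expanded structure violates $(\mathrm W_\eps)$.

\section{Conclusion}

We have determined the first-order theorems of the $\eps\tau$-calculus over every
intermediate logic. The quantifier shifts account for the closed $\eps$- and
$\tau$-terms, which can be treated as eigenvariables. Terms that depend on a bound
variable contribute the schemata (Max) and (Min), and nothing more. These are new
for all base logics except the finite-valued G\"odel logics, and they are also what
Skolemization requires beyond the shifts.

Several questions remain. Our schemata allow tuples of any length, and we do not
know whether a fixed length suffices. The conservativity proof is semantic and
gives no bound on the size of proofs. It makes independent choices on
indistinguishable elements, so it does not cover identity axioms for $\eps$-terms.
It also relies on $\tau$-terms, so it does not axiomatize the calculus with
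$\eps$-terms alone.

\section{Appendix}

This appendix contains the two routine proofs that were postponed above.

\subsection{Basic Operations on Structures}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
We build a chain $U^0\subseteq U^1\subseteq\dots$ of labelled algebras with total
operations. Let $U^0=K$ with the identity as labelling, and let $g(\vec a)$ be any
$b$ with $R_g(\vec a,b)$.

Given $U^k$, consider the finite labelled partial algebras $U$ that satisfy the
hypotheses of genericity with $U^k$ in place of $N$. Take one from each isomorphism
class over $U\cap U^k$. For each of them add a fresh copy of $U\setminus U^k$, with
its labels and its defined values. Each of these values belongs to a tuple that
contains an element of this copy and no element of another copy. So the values
conflict neither with each other nor with those of $U^k$.

Wherever $g(\vec a)$ is still undefined, let it be some $b\in K$ with
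$R_g(\pi\vec a,b)$. This defines $U^{k+1}$. The union $N$ of the chain has a
surjective labelling. It is generic because every finite subset of $N$ lies in some
$U^k$.
\end{proof}

\subsection{Quantifier Shifts}

\begin{proof}[Proof of Lemma~\ref{lem:frames}]
A formula that is not in $\LL$ is refuted in a subdirectly irreducible Heyting
algebra validating $\LL$. In such an algebra, $\top$ is join-irreducible.

If $\neg a\lor\neg\neg a$ is not in $\LL$, take such an algebra refuting it and put
$p=\neg a$, $q=\neg\neg a$. Then $p\land q=\bot$. Otherwise take such an algebra
refuting $(a\to b)\lor(b\to a)$, and put $p=a\to b$, $q=b\to a$. In this second case
$\neg d=\bot$ for all $d\neq\bot$, because $\neg d\lor\neg\neg d=\top$.

In both cases $p\lor q\neq\top$, $p\to q=q$ and $q\to p=p$. So $p$ and $q$ are
incomparable. These equations show that
\[
\{\bot,\ p\land q,\ p,\ q,\ p\lor q,\ \top\}
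\]
is closed under $\to$, and hence is a subalgebra. It is the algebra of upward closed
sets of the fork if $p\land q=\bot$, and of the diamond otherwise.
\end{proof}

\end{document}
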